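\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}

\begin{document}
\title[The rank of Ext(A, Z) and GCH]{The rank of Ext(A, Z) and GCH:\\ a proof by density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Eklof and Shelah that, consistently with GCH, $\Ext(A,\Z)$ can have any torsion-free rank $\leq\aleph_1$ for a strongly $\aleph_1$-free group $A$ of cardinality $\aleph_1$ with $\Hom(A,\Z)=0$. Their trees of conditions are replaced by a lemma on sets of density zero. We also give short proofs of their theorems on the $p$-rank of Ext and on non-reflexive Whitehead groups.
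\end{abstract}

\maketitle

\section{Introduction}

Which divisible groups occur as the only non-zero reduced integral cohomology group of a space? This question on co-Moore spaces is due to Golasi\'nski and Gon\c{c}alves \cite{GG}. In algebraic terms, it asks for the groups $\Ext(A,\Z)$ with $A$ torsion-free abelian and $\Hom(A,\Z)=0$. Such a group is classified by its torsion-free rank $\nu_0(A)$ and its $p$-ranks $\nu_p(A)$.

Hiller, Huber and Shelah \cite{HHS} settled the matter under V = L, where $\nu_0(A)=2^{|A|}$ for every non-zero $A$ of this kind. Without the condition on $\Hom(A,\Z)$, Shelah \cite{Sh81} showed that $\Ext(A,\Z)\cong\Q$ is consistent with GCH. Eklof and Shelah \cite{ES02} then determined what GCH allows when the condition is imposed. They proved a restriction and a matching existence theorem.

\begin{theorem}\label{prank}
(GCH) Let $A$ be an uncountable torsion-free group such that $\Hom(A,\Z)=0$ and $\nu_0(A)<2^{|A|}$. Then $\nu_p(A)=2^{|A|}$ for all primes $p$.
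\end{theorem}

\begin{theorem}\label{main}
If ZFC is consistent, then so is ZFC + GCH together with the following statement. For every cardinal $\rho\leq\aleph_1$, some strongly $\aleph_1$-free group $A$ of cardinality $\aleph_1$ satisfies $\Hom(A,\Z)=0$, $\nu_0(A)=\rho$, and $\nu_p(A)=2^{\aleph_1}$ for all primes $p$.
\end{theorem}

Our main purpose is to simplify the proof of Theorem \ref{main}. One forces unwanted elements of Ext to vanish, and the difficulty is to control the homomorphisms that the iteration adds. In \cite{ES02}, following \cite{Sh81}, this is done with finite trees of conditions which branch at many coordinates of the iteration, and with a three-case analysis of the values that a name can take. The inequality $\nu_0(A)\geq\rho$ is referred to a further argument in \cite{Sh81}.

We treat one coordinate at a time. The main observation, Lemma \ref{null}, is that a linear form over $\F_p$ which is not in the ground model can be forced to take any desired value at any vector outside a set of density zero. We choose ladders that escape such sets, and the usual proof of the preservation of properness shows that they go on doing so. This yields $\Hom(A,\Z)=0$ and $\nu_0(A)\geq\rho$ at once, and for all $\rho$ in a single model. The remaining theorem of \cite{ES02}, first obtained without CH in \cite{ES01}, comes with little extra work.

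\begin{theorem}\label{free}
The model for Theorem \ref{main} also contains a strongly $\aleph_1$-free group $A$ of cardinality $\aleph_1$ with $\Ext(A,\Z)=0$ and $\Hom(A,\Z)$ free. This Whitehead group is neither free nor reflexive.
\end{theorem}

The groups, the posets and the rule for deciding what to force are adapted from \cite{Sh81} and \cite{ES02}, and Claim \ref{claim} is a form of what is shown in Sections 4--6 of \cite{ES02}. A precursor of our condition on ladders is the finite-index property in \cite[Section 2]{ES01}. Lemma \ref{iteration} follows Shelah's proof of the preservation of properness, as presented in \cite{Ab}; inserting extra requirements into that proof is a familiar device (cf.\ \cite{Go}, \cite[Chap.\ XVIII]{Sh98}). What we add is the use of density. No result of \cite{Sh81}, \cite{ES01} or \cite{ES02} is assumed, and no preservation theorem is quoted. For background on groups see \cite{EM}, \cite{F}, and on forcing \cite{Ab}, \cite{K}.

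\section{The $p$-rank of Ext}

The proof of Theorem \ref{prank} in \cite{ES02} uses diamond and weak diamond principles. A counting argument in the spirit of Chase \cite{Ch} is enough.

\begin{proof}[Proof of Theorem \ref{prank}]
Let $\kappa=|A|$ and fix $p$. As $\Hom(A,\Z)=0$, the kernel of multiplication by $p$ on $\Ext(A,\Z)$ is $\Hom(A,\Z/p\Z)$. So it suffices to show that $A/pA$ has dimension $\kappa$.

If it does not, then $A=B+pA$ for a pure subgroup $B$ of cardinality $<\kappa$. The group $A/B$ is torsion-free, $p$-divisible and of rank $\kappa$, so it contains $\Z[1/p]^{(\kappa)}$. Hence $\Ext(A/B,\Z)$ maps onto $\Ext(\Z[1/p],\Z)^\kappa$. Now $\Ext(\Z[1/p],\Z)$ is the group of $p$-adic integers modulo $\Z$, which has elements of infinite order. Thus $\Ext(A/B,\Z)$ has torsion-free rank at least $2^\kappa$. In the exact sequence
\[
\Hom(B,\Z)\to\Ext(A/B,\Z)\to\Ext(A,\Z)
\]
the first group has cardinality $\leq\kappa$, by GCH. Therefore $\nu_0(A)\geq2^\kappa$, a contradiction.
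\end{proof}

\section{Theorem \ref{main}: the groups and the forcing}

Our ground model $V$ is $L$. Let $I$ be the countable set consisting of the cardinals $\leq\aleph_1$ and one more index $*$, which is needed only for Theorem \ref{free}. Fix disjoint stationary sets $S_i$ ($i\in I$) of countable limit ordinals whose union $S$ is co-stationary. The letter $N$ always denotes a countable elementary submodel of $H(\theta)$, for a large regular $\theta$, which contains the objects fixed in this section.

Let $p_0<p_1<\cdots$ be the primes. Put $\F_n=\Z/p_n\Z$ and $\Pi=\prod_n\F_n$, and embed $\Z$ diagonally in $\Pi$. The torsion subgroup of $\Pi/\Z$ is countable, so $\Pi/\Z$ has torsion-free rank $2^{\aleph_0}$.

Let $X$ be free abelian on $\{x_\nu:\nu<\omega_1\}$, and put
\[
X_\gamma=\langle x_\nu:\nu<\gamma\rangle,\qquad X^*=\Hom(X,\Z),\qquad E_n=X/p_nX.
\]
For $x\in E_n$, let $|x|$ be the largest $\nu$ such that $x_\nu$ has a non-zero coefficient in $x$, with $|0|=0$. A homomorphism $f:X_\gamma\to\Z$ gives a value $f(x)\in\F_n$ to each $x\in E_n$ with $|x|<\gamma$.

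A \emph{ladder} is a finite or infinite sequence of non-zero vectors $\tau_n\in E_n$ with $|\tau_n|$ strictly increasing. An infinite ladder is \emph{on} $\delta$ if $\sup_n|\tau_n|=\delta$. A set $W$ of finite ladders is \emph{dense} if every finite ladder has an extension in $W$.

Jensen's principle $\diamondsuit^*$ holds in $L$ (see \cite{K}). After coding, it provides countable families $\mathcal D_\delta$ such that, for every set $W$ of finite ladders, the set of members of $W$ lying below $\delta$ belongs to $\mathcal D_\delta$ for a club of $\delta$. For each limit $\delta<\omega_1$, construct in $\omega$ steps a ladder $\tau^\delta$ on $\delta$ which has an initial segment in every member of $\mathcal D_\delta$ that is dense among the finite ladders below $\delta$. By elementarity, in $V$ we have:
\begin{equation}\label{generic}
\text{if $\delta=N\cap\omega_1$, then $\tau^\delta$ has an initial segment in each dense $W\in N$.}
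\end{equation}

For a homomorphism $f:X_\gamma\to\Z$, where $\gamma\leq\omega_1$, and a countable limit ordinal $\delta\leq\gamma$, let
\[
\partial f(\delta)=\langle f(\tau^\delta_n):n\in\omega\rangle+\Z\in\Pi/\Z.
\]
Define $\partial_i:X^*\to(\Pi/\Z)^{S_i}$ by $\partial_if=\partial f\res S_i$.

Now we define the groups. Lift each $\tau^\delta_n$ to $t_{\delta,n}\in X_\delta$. For $i\in I$, let $F=X\oplus\bigoplus_{\delta\in S_i}\Z z_\delta$, and let $A_i$ be the subgroup of $\Q\otimes F$ generated by $F$ and the elements
\[
y_{\delta,n}=(z_\delta-t_{\delta,n})/p_n\qquad(\delta\in S_i,\ n\in\omega).
\]

\begin{lemma}\label{group}
In any extension of $V$ with the same $\omega_1$, the group $A_i$ is strongly $\aleph_1$-free of cardinality $\aleph_1$, and
\[
\Hom(A_i,\Z)\cong\ker\partial_i,\qquad\Ext(A_i,\Z)\cong\operatorname{coker}\partial_i.
\]
\end{lemma}

\begin{proof}
The coefficients of the $z_\delta$ show that $A_i/F$ is the direct sum of the cyclic groups of order $p_n$ generated by the $y_{\delta,n}$. So there is an exact sequence
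\[
0\to\Hom(A_i,\Z)\to\Hom(F,\Z)\to\Pi^{S_i}\to\Ext(A_i,\Z)\to0,
\]
whose middle map sends $g$ to $\langle g(z_\delta)-g(\tau^\delta_n)\rangle_{\delta,n}$. The homomorphisms vanishing on $X$ are mapped isomorphically onto $\Z^{S_i}$. Factoring these out turns the middle map into $-\partial_i$, which gives both isomorphisms.

For $\gamma<\omega_1$, let $\pi_\gamma$ be the projection of $\Q\otimes F$ that kills $x_\nu$ for $\nu<\gamma$ and $z_\delta$ for $\delta\leq\gamma$. The kernels are countable and exhaust $\Q\otimes F$, and $\pi_0$ is the identity. So it suffices to show that each $\pi_\gamma(A_i)$ is $\aleph_1$-free. By Pontryagin's criterion, we need only show that $\pi_\gamma(A_i)\cap\Q U$ is finitely generated for each finite set $U$ of surviving basis vectors.

Choose $m$ such that, for each $n\geq m$, the ordinals $\nu=|\tau^\delta_n|$ with $z_\delta\in U$ are distinct and satisfy $\nu\geq\gamma$ and $x_\nu\notin U$. Write an element $a$ of the intersection as $\pi_\gamma(b+\sum_{\delta>\gamma,\,n}k_{\delta,n}y_{\delta,n})$, with $b\in F$ and $0\leq k_{\delta,n}<p_n$. The coefficient of $z_\delta$ shows that $k_{\delta,n}=0$ unless $z_\delta\in U$. If $n\geq m$ and some $k_{\delta,n}\neq0$, let $\nu$ be the largest $|\tau^\delta_n|$ among such $\delta$. Then the coefficient of $x_\nu$ in $a$ has denominator divisible by $p_n$, although $x_\nu\notin U$. This is impossible, so $p_0\cdots p_{m-1}a\in\Z U$.
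\end{proof}

The next lemma uses the idea of \cite[Lemma 3.4]{ES02}.

\begin{lemma}\label{zero}
In $V$, if $f\in X^*$ and $\partial_if$ is constant, then $f=0$.
\end{lemma}

\begin{proof}
Let the constant be $v+\Z$, and suppose $f(x_\mu)\neq0$. For each $b\in\Z$, the set of finite ladders $s$ with $f(s_n)\neq v_n+b$ for some $n$ is dense. Indeed, extend a given ladder to a length $n$ such that $p_n\nmid f(x_\mu)$, and append one of $x_\nu$, $x_\nu+x_\mu$ for a large $\nu$. Take $N$ containing $f$ and $v$ with $\delta=N\cap\omega_1\in S_i$. By (\ref{generic}), $\partial f(\delta)\neq v+\Z$, a contradiction.
\end{proof}

\begin{definition}
A \emph{coloring} is a function $c$ from a subset of $S$ to $\Pi/\Z$. The poset $Q_c$ consists of the homomorphisms $q:X_\gamma\to\Z$, $\gamma<\omega_1$, such that $\partial q(\delta)=c(\delta)$ for all $\delta\leq\gamma$ in $\dom c$. We call $\gamma$ the \emph{height} $\hgt q$. The order is inclusion; throughout, larger conditions are stronger.

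For a limit $\delta>\hgt q$, a \emph{target} for $q$ at $\delta$ is an element $v\in\Pi$ such that $v_n=q(\tau^\delta_n)$ whenever $|\tau^\delta_n|<\hgt q$, and such that $v+\Z=c(\delta)$ if $\delta\in\dom c$.
\end{definition}

Only finitely many $v_n$ are prescribed by $q$. So by the Chinese Remainder Theorem targets exist, and if $\delta\notin\dom c$ there is one in every coset of $\Z$.

\begin{lemma}\label{extend}
If $v$ is a target for $q$ at $\delta$, then $q$ has an extension $r$ of height $\delta$ with $r(\tau^\delta_n)=v_n$ for all $n$.
\end{lemma}

\begin{proof}
A condition of height $\nu$ can be extended by giving $x_\nu$ any value. So, by induction on $\delta$, we can extend conditions to any greater height below $\delta$. Consider in turn the $n$ with $|\tau^\delta_n|\geq\hgt q$. Extend the current condition to height $\nu=|\tau^\delta_n|$, and then choose the value at $x_\nu$ so that $\tau^\delta_n$ is sent to $v_n$. Let $r$ be the union.
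\end{proof}

Thus $Q_c$ adds a homomorphism $\varphi\in X^*$ such that $\partial\varphi$ extends $c$. We force with a countable support iteration $\langle P_\alpha,Q_{\dot c_\alpha}:\alpha<\omega_2\rangle$ of such posets. Write $M_\alpha=V[G_\alpha]$ for the model at stage $\alpha\leq\omega_2$, put $X^*_\alpha=X^*\cap M_\alpha$, and let $\varphi_\alpha\in X^*_{\alpha+1}$ be the generic homomorphism for $Q_{c_\alpha}$. The following standard lemma (cf.\ \cite[Chap.\ V]{Sh98}) holds however the colorings are chosen.

\begin{lemma}\label{flat}
$P_{\omega_2}$ adds no $\omega$-sequences of ordinals and has the $\aleph_2$-chain condition. For $\alpha<\omega_2$, $P_\alpha$ has a dense subset of size $\leq\aleph_1$. Hence cardinals and GCH are preserved.
\end{lemma}

\begin{proof}
Call a condition \emph{flat} if its coordinates are canonical names for functions in $V$. We show by induction on $\alpha$ that $P_\alpha$ adds no $\omega$-sequences and that its flat conditions are dense. Given a condition and a name for an $\omega$-sequence of ordinals, take $N$ containing these and $\alpha$, with $\delta=N\cap\omega_1\notin S$. Take a filter $H\subseteq P_\alpha\cap N$ which contains the condition and is generic over $N$. For $\xi\in N\cap\alpha$ and $u\in H$, some member of $H\res\xi$ decides $u(\xi)$, by the inductive hypothesis. Let $r(\xi):X_\delta\to\Z$ be the union of the values so decided. Since $\delta\notin S$, induction on $\xi$ shows that $r\res\xi$ is a condition above all members of $H\res\xi$. So $r$ is a flat upper bound of $H$, and it decides the sequence.

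By CH there are at most $\aleph_1$ flat conditions in $P_\alpha$ for $\alpha<\omega_2$. Two flat conditions that agree on their common support are compatible, so the $\Delta$-system lemma gives the chain condition.
\end{proof}

It remains to choose the $c_\alpha$. For each cardinal $\rho\leq\aleph_1$, fix in $V$ a free subgroup of $\Pi/\Z$ of rank $\rho$. Let $H_\rho$ be the group of constant colorings on $S_\rho$ with values in this subgroup. By Lemma \ref{flat} and the usual bookkeeping, we can consider one pair $(i,c)\in M_\alpha$ at each stage $\alpha$, where $c:S_i\to\Pi/\Z$, so that every such pair in $M_{\omega_2}$ is considered cofinally often. The rule is:
\begin{quote}
if $i$ is a cardinal $\rho$ and a non-zero multiple of $c$ (that is, $ac$ for some integer $a\neq0$) lies in $\partial_\rho(X^*_\alpha)+H_\rho$, let $c_\alpha=\emptyset$; in all other cases let $c_\alpha=c$.
\end{quote}

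\section{$\Hom(A,\Z)=0$ and the rank of Ext}

Everything rests on the following claim, whose proof is given in the next section.

\begin{claim}\label{claim}
Let $i\in I$ and $\alpha<\beta\leq\omega_2$, and let $f\in X^*_\beta$ satisfy $\partial_if\in M_\alpha$.

(a) If $\beta=\alpha+1$, then $f\in X^*_\alpha+\Z\varphi_\alpha$.

(b) If $\beta$ is a limit ordinal, then $f\in X^*_\xi$ for some $\xi<\beta$.
\end{claim}

\begin{proof}[Proof of Theorem \ref{main}, granting the Claim]
Fix $\rho$. We show by induction on $\beta\leq\omega_2$ that
\begin{equation}\label{inv}
\text{if $f\in X^*_\beta$ and $\partial_\rho f\in H_\rho$, then $f=0$.}
\end{equation}
For $\beta=0$ this is Lemma \ref{zero}, and limit stages are covered by part (b) of the Claim. If $\beta=\alpha+1$, part (a) gives $f=g+a\varphi_\alpha$ with $g\in X^*_\alpha$ and $a\in\Z$. It is enough to see that $a=0$. We have
\[
a\,\partial_\rho\varphi_\alpha=\partial_\rho f-\partial_\rho g\in H_\rho+\partial_\rho(X^*_\alpha)\subseteq M_\alpha.
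\]
If $\dom c_\alpha=S_\rho$, then $\partial_\rho\varphi_\alpha=c_\alpha$, and $a=0$ by our rule. Otherwise $\dom c_\alpha$ is disjoint from $S_\rho$. Then Lemma \ref{extend} lets us extend any condition so as to give $\partial\varphi_\alpha(\delta)$ any value we like, for $\delta\in S_\rho$ above its height. Since $\Pi/\Z$ has elements of infinite order, genericity implies $a\,\partial_\rho\varphi_\alpha\notin M_\alpha$ for $a\neq0$. This proves (\ref{inv}).

Work in $M_{\omega_2}$. By (\ref{inv}), $\ker\partial_\rho=0$ and $H_\rho$ embeds in $\operatorname{coker}\partial_\rho$. By the rule, every coloring on $S_\rho$ has a non-zero multiple in $\partial_\rho(X^*)+H_\rho$. So Lemma \ref{group} gives $\Hom(A_\rho,\Z)=0$ and $\nu_0(A_\rho)=\rho$. The $p$-ranks are given by Theorem \ref{prank}.
\end{proof}

\section{Proof of Claim \ref{claim}}

Until Lemma \ref{iteration} we work in one of the models $M=M_\alpha$. For $B\subseteq E_n$, the \emph{upper Banach density} of $B$ is
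\[
d(B)=\inf_U\ \max_{x\in E_n}\frac{|B\cap(x+U)|}{|U|},
\]
where $U$ ranges over the finite subspaces of $E_n$. Call $B$ \emph{null} if $d(B)=0$. The maximum does not increase when $U$ is enlarged, so $d$ is finitely subadditive. Clearly $d$ is monotone, $d(E_n)=1$, and $d(B)$ is unchanged in forcing extensions. If $L:E_n\to\F_n^j$ is linear and onto, then taking $U$ to be a complement of the kernel gives
\begin{equation}\label{coset}
d(L^{-1}[C])\leq|C|/p_n^{\,j}\qquad(C\subseteq\F_n^j).
\end{equation}
In particular, $\{x\in E_n:|x|\leq\gamma\}$ is null for each $\gamma<\omega_1$.

A tuple $g$ of $k\geq0$ elements of $X^*$, in a generic extension of $M$, induces a linear map $E_n\to\F_n^k$. We say that $g$ is \emph{fresh at $n$} if no non-trivial $\F_n$-linear combination of the coordinates of this map belongs to $M$.

\begin{lemma}\label{null}
Let $q$ be a condition in any poset, forcing that $\dot B\subseteq E_n$ is null and that $\dot g$ is a $k$-tuple fresh at $n$. Then for each $a\in\F_n^k$ the set
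\[
J=\{x\in E_n:q\Vdash\text{``$x\in\dot B$ or $\dot g(x)\neq a$''}\}
\]
is null.
\end{lemma}

\begin{proof}
Force with the product of $m$ copies of the poset to get mutually generic filters containing $q$. Let $B_l,g_l$ ($l<m$) be the resulting values of $\dot B,\dot g$. We use the standard fact that a subset of $M$ which belongs to two mutually generic extensions of $M$ belongs to $M$. In a linear relation among the $km$ coordinates of the $g_l$ on $E_n$, the part contributed by any one $g_l$ also belongs to the extension by the other filters. So it lies in $M$, and by freshness it is trivial. Hence $(g_0,\dots,g_{m-1}):E_n\to\F_n^{km}$ is onto. Now
\[
J\subseteq B_0\cup\dots\cup B_{m-1}\cup\{x:g_l(x)\neq a\text{ for all }l<m\},
\]
so $d(J)\leq(1-p_n^{-k})^m$ by (\ref{coset}). This holds in $M$ for every $m\geq1$.
\end{proof}

\begin{lemma}\label{fresh}
(a) In an extension of $M$ with no new $\omega$-sequences of ordinals, every $f\in X^*\setminus M$ is fresh at all large $n$.

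(b) In $M_{\alpha+1}$, the generic $\varphi=\varphi_\alpha$ is fresh at all $n$. If $f\in X^*$ is not in $X^*_\alpha+\Z\varphi$, then $(\varphi,f)$ is fresh at all large $n$.
\end{lemma}

\begin{proof}
(a) If infinitely many of the reductions $f\bmod p_n$ lie in $M$, then so does the sequence of these reductions, and it determines $f$.

(b) A condition of height $\nu$ leaves $\varphi(x_\nu)$ free, which gives the first assertion. If $(\varphi,f)$ fails to be fresh infinitely often, then $f\equiv a_n\varphi+g_n\pmod{p_n}$ for infinitely many $n$, with $g_n\in M$. The sequence of these $(n,a_n,g_n)$ lies in $M$, and some condition $q$ forces all the congruences. Let $\nu=\hgt q$. For $e=0,1$, extend $q$ to force $\varphi(x_\nu)=e$ and to decide $f(x_\nu)$, say as $b_e$. Then $a_n\equiv b_1-b_0$ for all these $n$. By (a), $f-(b_1-b_0)\varphi\in M$.
\end{proof}

We can now state the property to be preserved. Let $\Sigma=\bigcup_n\prod_{l<n}E_l$.

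\begin{definition}
A \emph{bound} is a function $T:\Sigma\to\omega_1+1$ such that, for each $s\in\Sigma$ of length $n$, the set $\{x\in E_n:T(s\cat x)=\omega_1\}$ is null. A model $N$ with $\delta=N\cap\omega_1$ is \emph{good} if every bound $T\in N$ satisfies
\[
T(\tau^\delta\res n)\leq|\tau^\delta_n|\quad\text{for infinitely many }n.
\]
A condition in a poset $R\in N$ is \emph{$N$-good} if it is $(N,R)$-generic and forces that $N[\dot G]$ is good.
\end{definition}

Recall that an $(N,R)$-generic condition forces that $N[\dot G]$ is an elementary submodel of the new $H(\theta)$ with the same ground model elements as $N$.

\begin{lemma}\label{ground}
In $V$, every $N$ is good.
\end{lemma}

\begin{proof}
Given a bound $T\in N$ and $m\in\omega$, any finite ladder extends to a ladder $s$ of length $\geq m$. Avoiding two null sets, choose $x$ so that $s\cat x$ is a ladder and $T(s\cat x)<\omega_1$. Then append $x_\nu$ for some $\nu>|x|$ with $\nu\geq T(s\cat x)$. So the finite ladders $t$ with $T(t\res n)\leq|t_n|$ for some $n>m$ form a dense set in $N$, and (\ref{generic}) applies.
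\end{proof}

From now on, $\delta=N\cap\omega_1$ and $\tau=\tau^\delta$. The following lemma provides the inductive step in both of the constructions that follow it.

\begin{lemma}\label{step}
Let $N$ be good and $m\in\omega$. Suppose that $N$ contains an $\omega_1$-preserving poset $R$, a dense open $D\subseteq R$, a function $\hgt:R\to\omega_1$, a family $\langle Y_s:s\in\Sigma\rangle$ of finite subsets of $R$, and names $\dot T,\dot g$. Suppose that each member of each $Y_s$ forces that $\dot T$ is a bound and that $\dot g$ is a $k$-tuple fresh at all $n\geq m$.

Then there is $n\geq m$ such that, for every $q\in Y_{\tau\res n}$ and $a\in\F_n^k$, some $r\geq q$ in $D\cap N$ has $\hgt r\leq|\tau_{n+1}|$ and forces
\begin{equation}\label{task}
\dot g(\tau_n)=a\quad\text{and}\quad\dot T(\tau\res(n+1))\leq|\tau_{n+1}|.
\end{equation}
\end{lemma}

\begin{proof}
For $s\in\Sigma$ of length $n\geq m$ and $x\in E_n$, let $T'(s\cat x)$ be the least $\gamma<\omega_1$ with this property: for all $q\in Y_s$ and $a\in\F_n^k$, some $r\geq q$ in $D$ with $\hgt r\leq\gamma$ forces $\dot g(x)=a$ and $\dot T(s\cat x)\leq\gamma$. If there is no such $\gamma$, let $T'(s\cat x)=\omega_1$. On sequences of length $\leq m$, let $T'=0$.

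For fixed $s$, apply Lemma \ref{null} with $\dot B=\{x:\dot T(s\cat x)=\omega_1\}$ to each of the finitely many pairs $(q,a)$. If $x$ is outside the resulting null sets, then for each pair some extension of $q$ forces $\dot g(x)=a$ and $\dot T(s\cat x)<\omega_1$. A further extension lies in $D$ and decides $\dot T(s\cat x)$. Hence $T'(s\cat x)<\omega_1$ for such $x$.

So $T'$ is a bound, and it belongs to $N$. As $N$ is good, $T'(\tau\res(n+1))\leq|\tau_{n+1}|$ for some $n\geq m$. Since $\tau\res(n+1)\in N$, the witnesses $r$ can be found in $N$.
\end{proof}

\begin{lemma}\label{single}
Let $c=c_\alpha$, and let $N$ be good in $M_\alpha$ with $c\in N$. Then every $q\in Q_c\cap N$ has an $N$-good extension $r$.

If moreover $w\in\Pi$, $\dot f\in N$, and $q\Vdash\dot f\in X^*\setminus(X^*_\alpha+\Z\dot\varphi_\alpha)$, then $r$ can be chosen to force $\partial\dot f(\delta)\neq w+\Z$.
\end{lemma}

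\begin{proof}
Let $\dot g=(\dot\varphi_\alpha,\dot f)$; for the first assertion, omit $\dot f$ throughout. By Lemma \ref{fresh}(b), some $q_0\geq q$ in $N$ forces that $\dot g$ is fresh from a definite integer on. Fix a target $v$ for $q_0$ at $\delta$. List as $(D_j,\dot T_j)$, $j\in\omega$, the pairs in $N$ consisting of a dense open set and a name for a bound, each pair infinitely often. Let $\varepsilon_j\in\{0,1\}$ be the parity of $j$. We construct $q_0\leq q_1\leq\cdots$ in $N$ so that $v$ remains a target for each $q_j$.

Suppose that $q_j$ is given. For $s\in\Sigma$ of length $n$, only finitely many sequences $\langle u(s_l):l<n\rangle$ arise from the extensions $u$ of $q_j$ that are defined at all the $s_l$. Let $Y_s$ contain one such $u$ for each sequence that arises, and choose $\langle Y_s:s\in\Sigma\rangle$ in $N$. By Lemma \ref{extend}, for every $n$ some member of $Y_{\tau\res n}$ sends $\tau_l$ to $v_l$ for all $l<n$. So Lemma \ref{step} gives $n\geq j$ and an extension $q_{j+1}\in D_j\cap N$ of that member, of height $\leq|\tau_{n+1}|$, which forces (\ref{task}) for $\dot T_j$ and $a=(v_n,w_n+\varepsilon_j)$. This condition sends $\tau_l$ to $v_l$ wherever it is defined for $l\leq n$, and it is undefined at the later $\tau_l$. Thus $v$ is still a target.

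The union $r$ of the $q_j$ has height $\delta$, and $\partial r(\delta)=v+\Z$. So $r\in Q_c$. It is $(N,Q_c)$-generic because of the $D_j$, and therefore $N$-good by (\ref{task}). It also forces that $\dot f(\tau_n)-w_n$ takes each of the values $0$ and $1$ infinitely often. No element of $\Z\subseteq\Pi$ does this.
\end{proof}

\begin{lemma}\label{iteration}
In $V$, let $\alpha\leq\beta\leq\omega_2$ belong to $N$, and let $q\in P_\alpha$ be $N$-good. Let $\dot u$ be a $P_\alpha$-name such that $q$ forces $\dot u\in P_\beta\cap N$ and $\dot u\res\alpha\in\dot G_\alpha$. Then there is an $N$-good $r\in P_\beta$ with $r\res\alpha=q$ and $r\Vdash\dot u\in\dot G_\beta$.

Suppose moreover that $\beta>\alpha$ is a limit ordinal, that $\dot w$ is a $P_\alpha$-name for an element of $\Pi$, that $\dot f\in N$ is a $P_\beta$-name, and that $\dot u$ names a condition forcing $\dot f\in X^*\setminus\bigcup_{\xi<\beta}M_\xi$. Then $r$ can be chosen to force $\partial\dot f(\delta)\neq\dot w+\Z$.
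\end{lemma}

\begin{proof}
We use induction on $\beta$, the case $\beta=\alpha$ being trivial. If $\beta=\xi+1>\alpha$, obtain $r\res\xi$ from the inductive hypothesis. Let $r(\xi)$ name the condition given by Lemma \ref{single}, applied in $M_\xi$ to $N[G_\xi]$ and $u(\xi)$.

Let $\beta$ be a limit, and let $\alpha=\alpha_0<\alpha_1<\cdots$ be cofinal in $N\cap\beta$, with all $\alpha_j\in N$. Take $(D_j,\dot T_j)$ and $\varepsilon_j$ as in the previous proof, now for $P_\beta$. Let $\dot g=\dot f$, or the empty tuple when we are proving only the first assertion. Starting with $q_0=q$ and $\dot u_0=\dot u$, we construct $N$-good conditions $q_j\in P_{\alpha_j}$ and $P_{\alpha_j}$-names $\dot u_j$ such that
\[
q_j\Vdash\dot u_j\in P_\beta\cap N\ \text{ and }\ \dot u_j\res\alpha_j\in\dot G_{\alpha_j}.
\]

Given these, work in $M_{\alpha_j}$ with $q_j\in G_{\alpha_j}$. Here $N[G_{\alpha_j}]$ is good and $w$ is known. Let $R=\{u\in P_\beta:u\res\alpha_j\in G_{\alpha_j}\}$ be the quotient forcing. By Lemma \ref{fresh}(a), some $u'\geq u_j$ in $R\cap N$ forces that $\dot g$ is fresh over $M_{\alpha_j}$ from a definite integer on. Apply Lemma \ref{step} to $N[G_{\alpha_j}]$ and $R$, with $D=D_j\cap R$, $\hgt=0$ and $Y_s=\{u'\}$. We obtain $n\geq j$ and $u_{j+1}\geq u_j$ in $D_j\cap R\cap N$ which forces (\ref{task}) for $\dot T_j$ and $a=w_n+\varepsilon_j$ (or the empty $a$). Back in $V$, let $\dot u_{j+1}$ be a $P_{\alpha_j}$-name for it. The inductive hypothesis gives an $N$-good $q_{j+1}\in P_{\alpha_{j+1}}$ with $q_{j+1}\res\alpha_j=q_j$ which forces $\dot u_{j+1}\res\alpha_{j+1}\in\dot G_{\alpha_{j+1}}$.

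Let $r=\bigcup_jq_j$, and suppose that $r\in G_\beta$. The $u_j$ increase, so $u_j\res\alpha_l\in G_{\alpha_l}$ for all $j$ and $l$. The support of $u_j$ is contained in $N\cap\beta$, and hence in $\sup_l\alpha_l$. It follows that $u_j\in G_\beta$. So $G_\beta$ meets every $D_j\cap N$, and all the chosen instances of (\ref{task}) are true in $M_\beta$. The conclusions follow as in Lemma \ref{single}.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim}]
Suppose that $u\in P_\beta$ forces that $\dot f$ is a counterexample and that $\partial_i\dot f=\dot e$, where $\dot e$ is a $P_\alpha$-name for a coloring on $S_i$. In $V$, choose $N$ containing $\alpha,\beta,u,\dot f$ with $\delta\in S_i$. By Lemmas \ref{ground} and \ref{iteration}, some $N$-good $q\in P_\alpha$ forces $u\res\alpha\in\dot G_\alpha$. Let $\dot w$ be a $P_\alpha$-name for a representative of $\dot e(\delta)$. Then $u$ forces $\partial\dot f(\delta)=\dot w+\Z$. In case (a), this contradicts Lemma \ref{single}, applied to $N[G_\alpha]$ and $u(\alpha)$ for any generic $G_\alpha$ containing $q$. In case (b), it contradicts Lemma \ref{iteration}.
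\end{proof}

\section{Proof of Theorem \ref{free}}

Let $A=A_*$. Every coloring on $S_*$ is some $c_\alpha$, so $\partial_*$ is onto in $M_{\omega_2}$. By Lemma \ref{group}, $\Ext(A,\Z)=0$.

Put $K_\alpha=\ker\partial_*\cap M_\alpha$. Lemma \ref{zero} gives $K_0=0$, and Claim \ref{claim}(b) shows that the chain $\langle K_\alpha:\alpha\leq\omega_2\rangle$ is continuous. By Claim \ref{claim}(a), $K_{\alpha+1}/K_\alpha$ embeds in $(X^*_\alpha+\Z\varphi_\alpha)/X^*_\alpha\cong\Z$. This quotient is non-zero whenever $c_\alpha$ is the zero coloring on $S_*$, which happens cofinally often. So $\Hom(A,\Z)\cong K_{\omega_2}$ is free of rank $\aleph_2$.

The double dual of $A$ is therefore $\Z^{\aleph_2}$, which has larger cardinality than $A$. Thus $A$ is not reflexive. It is not free either, since by Baer's theorem an infinite product of copies of $\Z$ is not free. \qed

\end{document}
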